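\documentclass[a4paper]{amsart}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amssymb,amsmath,amsthm}

\def \kk{\Bbbk}
\def \F{\mathbb{F}}
\def \Z{\mathbb{Z}}
\def \C{\mathcal{C}}
\def \DD{\mathcal{D}}
\def \M{\mathcal{M}}
\def \e{\varepsilon}
\def \unit{\mathbf{1}}
\def \id{\operatorname{id}}
\def \Hom{\operatorname{Hom}}
\def \End{\operatorname{End}}
\def \Ext{\operatorname{Ext}}
\def \Aut{\operatorname{Aut}}
\def \Rep{\operatorname{Rep}}
\def \Cl{\operatorname{Cl}}
\def \FPdim{\operatorname{FPdim}}
\def \BrPic{\operatorname{BrPic}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

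\begin{document}
\title{The finiteness problem for generalized near-group categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entova-Aizenbud and Sebbag \cite{ES} asked whether there are only finitely many almost semisimple generalized near-group categories of a given type $(G,r,d)$. We show that the answer is no, by constructing families of a fixed type with arbitrarily many parameters. We also show that the answer is yes whenever $r=0$.
\end{abstract}
\maketitle

\section{Introduction}

The simplest fusion categories are the pointed ones, which are described by a finite group and a $3$-cocycle. Allowing one non-invertible simple object leads to the near-group categories, studied by Tambara and Yamagami \cite{TY}, Siehler \cite{Si}, Evans and Gannon \cite{EvG}, Izumi \cite{Iz} and others. Their fusion rules are given by the group $G$ of invertible objects and by the multiplicity $r$ of the non-invertible simple object $Q$ in $Q\otimes Q$. By Ocneanu rigidity \cite{ENO1}, each pair $(G,r)$ comes from only finitely many categories. What remains of this finiteness when semisimplicity is dropped?

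For arbitrary finite tensor categories it fails. There are infinite families of pointed Hopf algebras of a fixed dimension \cite{AS,BDG,Ge}, and Etingof and Gelaki \cite{EG} showed that there are infinitely many twist equivalence classes of Hopf algebras of dimension $32$. In their examples all simple modules are invertible. Entova-Aizenbud and Sebbag \cite{ES} recently began the study of a class that lies much closer to near-group fusion categories. It consists of the finite tensor categories with exactly one non-invertible simple object $Q$, which is moreover projective. They call these \emph{almost semisimple generalized near-group categories}. The Grothendieck ring is now determined by the triple $(G,r,d)$, where $d$ is the Frobenius--Perron dimension of the projective cover of the unit object. The Question in the introduction of \cite{ES} has two parts: which triples occur, and is the number of categories with a given triple finite? The nonsemisimple examples constructed in \cite{ES} are extensions of Taft algebras, with $G$ cyclic and $r=0$.

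The aim of this paper is to settle the second part of that question. The answer is negative. For every prime $p\geq 5$ and every $n\geq 1$ we construct an $n$-parameter family of such categories with
\[
G=\Z/2(p-1),\qquad r=(p-2)2^{(m+1)/2},\qquad d=2^{m},\qquad m=p+2n(p-1),
\]
in which each member is equivalent to only finitely many others (Theorem \ref{t5.5}). On the other hand, the answer is positive for every triple with $r=0$ (Theorem \ref{t6.4}). We do not answer the first part of the question in full. We do obtain nonsemisimple examples with $r>0$, and we determine the groups $G$ that occur with $r=0$.

The construction combines two known ingredients. One is the integral near-group fusion category attached to the affine group of $\F_p$, cf.\ \cite{Si,EGO}. The other is the deformation of exterior algebras into Clifford algebras, which underlies the Hopf algebras of \cite{AEG,EG}. The parameters record the position of a quadratic form relative to its translates under a finite group. A similar source of parameters appears in M\"uller's finite quantum subgroups \cite{Mu}.

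In Section 2 we attach a Hopf algebra $L(\DD)$ to each category $\DD$ in the class, and we recall the facts we need on twisted supergroup algebras and on graded extensions. The Hopf algebras $H(U,\beta)$ whose module categories give our examples are constructed in Section 3. In Section 4 we compute $L(\DD)$ for these categories. Section 5 extracts a numerical invariant from this computation and shows that it varies continuously. The case $r=0$ is treated in Section 6, which is independent of Sections 3--5.

Throughout, $\kk$ is an algebraically closed field of characteristic $0$. Modules are finite dimensional, and equivalence of tensor categories means $\kk$-linear tensor equivalence. Our general references are \cite{EGNO} for tensor categories and \cite{Mo} for Hopf algebras.

\section{Preliminaries}

In this section we define the invariant $L(\DD)$, give a necessary condition for two twisted supergroup algebras to be isomorphic, and state the results on extensions that are used in Section 6.

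\subsection{Categories of type $(G,r,d)$.}
We say that a finite tensor category $\DD$ is \emph{of type $(G,r,d)$} if the following hold. Up to isomorphism $\DD$ has exactly one non-invertible simple object $Q$, and $Q$ is projective. The group of isomorphism classes of invertible objects is isomorphic to $G$. Finally, $[Q\otimes Q:Q]=r$ and $\FPdim P(\unit)=d$.

Let $\C\subset\DD$ consist of the objects whose composition factors are all invertible, and let $\M$ consist of the direct sums of copies of $Q$. Then $\C$ is a tensor subcategory of Frobenius--Perron dimension $|G|d$. Since projective objects of $\DD$ are injective, we have $\DD=\C\oplus\M$. The tensor product of $Q$ with an invertible object is simple and non-invertible, hence isomorphic to $Q$. Therefore $\M$ is a $\C$-bimodule category; see \cite[Section 3]{ES}.

The left action of $\C$ on $\M$ is the same thing as the fiber functor
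\[
\omega(X)=\Hom_{\DD}(Q,X\otimes Q),\qquad X\in\C,
\]
with tensor structure
\begin{equation}\label{eq2.1}
\omega(X)\otimes\omega(Y)\to\omega(X\otimes Y),\qquad f\otimes f'\mapsto(\id_X\otimes f')\circ f.
\end{equation}

\begin{definition}
We denote by $L(\DD)$ the Hopf algebra $\End(\omega)$.
\end{definition}

Thus $\C\simeq\Rep L(\DD)$ and $\dim L(\DD)=|G|d$. An equivalence $\DD\simeq\DD'$ preserves $Q$ and $\C$, and hence also $\omega$ with its tensor structure. This gives the following.

\begin{lemma}\label{l2.2}
If $\DD$ and $\DD'$ are equivalent, then $L(\DD)\cong L(\DD')$ as Hopf algebras.
\end{lemma}

\subsection{Twisted supergroup algebras.}
The following notation is fixed until the end of Section 5. Let $p$ be an odd prime and $\zeta\in\kk$ a primitive $p$-th root of unity. Let $K=\langle g\rangle$ be a cyclic group of order $2(p-1)$, and let $z=g^{p-1}$ be its unique involution. We fix a surjective homomorphism
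\[
K\to\F_p^{\times},\qquad x\mapsto\bar x.
\]
Its kernel is $\{1,z\}$.

Let $U$ be a $K$-module on which $z$ acts by $-1$. The algebra $L=\Lambda(U)\rtimes\kk K$ is a Hopf algebra with
\[
\Delta(x)=x\otimes x,\qquad\Delta(u)=u\otimes 1+z\otimes u\qquad(x\in K,\ u\in U).
\]
For $\mu\in U\otimes U$ put $\widehat{\mu}=\mu\,(z\otimes 1)\in L\otimes L$. The elements $\widehat\mu$ are nilpotent. They commute with each other, with $z\otimes z$ and with all $\Delta(u)$. If $\lambda\in U\otimes U$ is symmetric, then $J_\lambda=\exp(\widehat{\lambda}/2)$ is a twist of $L$ \cite{AEG,EG}. We write $L_\lambda$ for the algebra $L$ with the coproduct $\Delta_\lambda(h)=J_\lambda^{-1}\Delta(h)J_\lambda$. Explicitly,
\begin{equation}\label{eq2.2}
\Delta_\lambda(u)=u\otimes 1+z\otimes u,\qquad
\Delta_\lambda(x)=\exp\bigl(\tfrac12(\widehat{x\cdot\lambda}-\widehat{\lambda})\bigr)\,(x\otimes x).
\end{equation}

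The next lemma is close to the isomorphism criteria of \cite{BDG,EG}. We prove it in the form in which we use it.

\begin{lemma}\label{l2.3}
Let $\lambda\in U\otimes U$ and $\lambda'\in U'\otimes U'$ be symmetric, and suppose that $L_\lambda\cong L_{\lambda'}$ as Hopf algebras. Then there are an automorphism $\alpha$ of $K$ and a linear isomorphism $f:U\to U'$ such that
\[
(f\otimes f)(x\cdot\lambda-\lambda)=\alpha(x)\cdot\lambda'-\lambda'\qquad\text{for all }x\in K.
\]
\end{lemma}

\begin{proof}
Let $\varphi:L_\lambda\to L_{\lambda'}$ be an isomorphism, and grade both algebras by exterior degree. In each of them the radical is the part of positive degree. It is a Hopf ideal with quotient $\kk K$. So $\varphi$ induces an automorphism $\alpha$ of $K$, and $\alpha(z)=z$.

The elements $\varphi(z)$ and $z$ of $L_{\lambda'}$ are group-like and congruent modulo the radical. The span of the group-like elements is a semisimple subalgebra, so it meets the radical in $0$. Hence $\varphi(z)=z$. Conjugation by $z$ acts on the part of degree $i$ by $(-1)^i$, so $\varphi$ preserves the parity of the degree.

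For $u\in U$, let $f(u)$ be the component of degree $1$ of $\varphi(u)$. The map $\Delta_{\lambda'}-\Delta$ raises the total degree by at least $2$. Therefore
\[
\Delta(f(u))=f(u)\otimes 1+z\otimes f(u).
\]
Writing $f(u)=\sum_{y\in K}u_y\,y$ with $u_y\in U'$, we find that $u_y=0$ for $y\neq 1$. Thus $f$ maps $U$ to $U'$. It is injective because $\varphi$ induces an isomorphism on the radical modulo its square. It is then bijective because $\dim U=\dim U'$.

Now let $x\in K$ and $y=\alpha(x)$. Then $\varphi(x)=y+c+\cdots$, where $c$ has degree $2$ and the omitted terms have degree at least $4$. By \eqref{eq2.2}, the component of bidegree $(1,1)$ of the identity $(\varphi\otimes\varphi)\Delta_\lambda(x)=\Delta_{\lambda'}(\varphi(x))$ reads
\[
\tfrac12\bigl((f\otimes f)(x\cdot\lambda-\lambda)\bigr)(zy\otimes y)
=\tfrac12(y\cdot\lambda'-\lambda')(zy\otimes y)+\Delta(c)_{1,1}.
\]
The element $c$ is a sum of terms $uvy'$ with $u,v\in U'$ and $y'\in K$, and
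\[
\Delta(uvy')_{1,1}=(u\otimes v-v\otimes u)(zy'\otimes y').
\]
Comparing the coefficients of $zy\otimes y$, we see that the symmetric tensor
\[
(f\otimes f)(x\cdot\lambda-\lambda)-(y\cdot\lambda'-\lambda')
\]
is also antisymmetric. Hence it is zero.
\end{proof}

\subsection{Graded extensions.}\label{s2.3}
Let $\C$ be a finite tensor category, and let $\BrPic(\C)$ be the group of equivalence classes of invertible $\C$-bimodule categories. We use the following results.

\begin{enumerate}
\item[(E1)] If $\C\oplus\M$ is a faithfully $\Z/2$-graded finite tensor category, then $\M$ is an invertible $\C$-bimodule category and $[\M]^2=1$. In particular, the right action identifies $\C$, with the reversed tensor product, with the category of right exact left $\C$-module endofunctors of $\M$.

\item[(E2)] The $\Z/2$-extensions of $\C$ with a given class $[\M]$ are classified by a subset of a torsor over $H^2(\Z/2,\mathrm{Inv}\,\mathcal{Z}(\C))$, followed by a torsor over $H^3(\Z/2,\kk^\times)$. Here $\mathrm{Inv}\,\mathcal{Z}(\C)$ is the finite group of invertible objects of the center. So there are finitely many such extensions up to equivalence.

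\item[(E3)] There is an isomorphism $\BrPic(\C)\cong\Aut^{br}(\mathcal{Z}(\C))$ \cite{DN1}. This group and the group $\Aut^{\otimes}(\C)$ of isomorphism classes of tensor autoequivalences are affine algebraic groups \cite{DEN}.
\end{enumerate}

Statements (E1) and (E2) are due to Etingof, Nikshych and Ostrik \cite{ENO2} for fusion categories; see \cite{DN2} for finite tensor categories. Twisting the regular bimodule category by an autoequivalence gives a homomorphism $\Aut^{\otimes}(\C)\to\BrPic(\C)$. Under (E3) it sends an autoequivalence of $\C$ to the induced autoequivalence of $\mathcal{Z}(\C)$. This operation is defined for families over any commutative $\kk$-algebra, so it is a homomorphism of algebraic groups. In particular its image is closed.

\section{The Hopf algebra $H(U,\beta)$}

In this section we construct categories of type $(G,r,d)$ from linear algebra data.

\begin{definition}\label{d3.1}
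A \emph{datum} is a triple $(U,\sigma,\beta)$ with the following properties:
\begin{enumerate}
\item $U$ is a $K$-module on which $z$ acts by $-1$;
\item $\sigma\in GL(U)$ satisfies $\sigma^p=1$ and $x\sigma x^{-1}=\sigma^{\bar x}$ for all $x\in K$;
\item $\beta$ is a $K$-invariant symmetric bilinear form on $U$ such that
\[
\beta_a(u,v):=\beta(u,v)-\beta(\sigma^au,\sigma^av)
\]
is nondegenerate for every nonzero $a\in\F_p$.
\end{enumerate}
The datum is called \emph{odd} if $\dim U$ is odd.
\end{definition}

An orthogonal direct sum of data is again a datum. For any datum we have $\beta_0=0$. Moreover, for $a,b\in\F_p$ and $x\in K$,
\begin{gather}
\beta_{a+b}(u,v)=\beta_a(u,v)+\beta_b(\sigma^au,\sigma^av),\label{eq3.1}\\
\beta_{\bar xa}(x\cdot u,x\cdot v)=\beta_a(u,v).\label{eq3.2}
\end{gather}
These two identities do not use nondegeneracy.

Let $\Cl(U,\beta_a)$ be the Clifford algebra with relations $uv+vu=\beta_a(u,v)$. By \eqref{eq3.2}, the group $K$ acts on the direct product of these algebras, with $x$ carrying the factor $a$ to the factor $\bar xa$. We define
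\[
H=H(U,\beta):=\Bigl(\prod_{a\in\F_p}\Cl(U,\beta_a)\Bigr)\rtimes\kk K.
\]
Equivalently, $H$ is generated by the group $K$, the vector space $U$, and orthogonal idempotents $e_a$ $(a\in\F_p)$ with sum $1$, subject to
\begin{gather}
xe_ax^{-1}=e_{\bar xa},\qquad xux^{-1}=x\cdot u,\qquad e_au=ue_a,\label{eq3.3}\\
uv+vu=\sum_{a\in\F_p}\beta_a(u,v)e_a.\label{eq3.4}
\end{gather}
Its dimension is $2p(p-1)2^{\dim U}$.

\begin{proposition}\label{p3.2}
The algebra $H$ is a Hopf algebra with
\begin{gather*}
\Delta(x)=x\otimes x,\qquad\Delta(e_a)=\sum_{b\in\F_p}e_b\otimes e_{a-b},\qquad
\Delta(u)=u\otimes 1+\sum_{a\in\F_p}ze_a\otimes\sigma^au,\\
\e(x)=1,\qquad\e(e_a)=\delta_{a,0},\qquad\e(u)=0.
\end{gather*}
\end{proposition}

\begin{proof}
The map $\e$ respects the relations because $\beta_0=0$. The map $\Delta$ respects the first relation in \eqref{eq3.3} because $K$ acts on $\F_p$ by group automorphisms. It respects the second because $x\sigma^a=\sigma^{\bar xa}x$, and the third because $z$ commutes with every $e_a$.

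Next we check \eqref{eq3.4}. The idempotent $e_a\otimes e_b$ commutes with $\Delta(u)$, and
\[
\Delta(u)(e_a\otimes e_b)=(u\otimes 1+z\otimes\sigma^au)(e_a\otimes e_b).
\]
Since $z$ anticommutes with $U$, the mixed terms in the anticommutator cancel. Using \eqref{eq3.1}, we get
\begin{align*}
\bigl(\Delta(u)\Delta(v)+\Delta(v)\Delta(u)\bigr)(e_a\otimes e_b)
&=\bigl(\beta_a(u,v)+\beta_b(\sigma^au,\sigma^av)\bigr)\,e_a\otimes e_b\\
&=\beta_{a+b}(u,v)\,e_a\otimes e_b.
\end{align*}
So $\Delta$ is an algebra map. The counit axiom is clear, and so is coassociativity on $x$ and on $e_a$. Both iterated coproducts of $u$ are equal to
\[
u\otimes 1\otimes 1+\sum_aze_a\otimes\sigma^au\otimes 1+\sum_{a,b}ze_a\otimes ze_b\otimes\sigma^{a+b}u.
\]
Thus $H$ is a bialgebra.

The filtration of $H$ by the number of factors from $U$ is a coalgebra filtration. Its lowest term $\kk^{\F_p}\rtimes\kk K$ therefore contains the coradical. This term is a Hopf algebra, with antipode $e_a\mapsto e_{-a}$, $x\mapsto x^{-1}$. By Takeuchi's lemma \cite[Lemma 5.2.10]{Mo}, the identity of $H$ is convolution invertible.
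\end{proof}

The idempotent $e_0$ is central, and $H\to He_0$ is a Hopf algebra map onto the Hopf algebra $L=\Lambda(U)\rtimes\kk K$ of Subsection 2.2. We regard $\Rep L$ as a tensor subcategory of $\Rep H$.

\begin{proposition}\label{p3.3}
Let $(U,\sigma,\beta)$ be an odd datum and $m=\dim U$. Then $\Rep H$ is of type
\[
\bigl(\Z/2(p-1),\ (p-2)2^{(m+1)/2},\ 2^m\bigr),
\]
and its subcategory $\C$ is $\Rep L$.
\end{proposition}

\begin{proof}
As an algebra, $H=L\times H(1-e_0)$. The simple $L$-modules are the characters of $K$. They form a cyclic group of order $2(p-1)$, and their projective covers have dimension $2^m$.

The group $K$ permutes the idempotents $e_a$, $a\neq 0$, transitively with stabilizer $\langle z\rangle$. Hence $H(1-e_0)$ is the algebra of square matrices of size $p-1$ over
\[
E:=e_1He_1=\Cl(U,\beta_1)\rtimes\kk\langle z\rangle.
\]
The element $z$ anticommutes with $U$ and $z^2=1$. So $E$ is the Clifford algebra of the nondegenerate quadratic space $U\oplus\kk z$, whose dimension $m+1$ is even. It is therefore a matrix algebra of size $s=2^{(m+1)/2}$. Consequently $H$ has exactly one further simple module $Q$. It is projective, $e_0Q=0$, and $\dim e_aQ=s$ for $a\neq 0$.

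For any $H$-module $M$ we now have $\dim e_1M=s\,[M:Q]$. The space
\[
e_1(Q\otimes Q)=\bigoplus_{a\neq 0,1}e_aQ\otimes e_{1-a}Q
\]
has dimension $(p-2)s^2$. Hence $[Q\otimes Q:Q]=(p-2)s$.
\end{proof}

\section{The fiber functor defined by $Q$}

In this section $(U,\sigma,\beta)$ is an odd datum and $\DD=\Rep H(U,\beta)$. The tensor category $\C=\Rep L$ does not depend on $\beta$. We now show how $\beta$ enters the fiber functor $\omega$.

For $a\neq 0$, let $\lambda_a\in U\otimes U$ be the symmetric tensor inverse to $\beta_a$. Choose a basis $u_1,\dots,u_m$ of $U$ that is orthonormal for $\beta_1$. Then $\lambda_1=\sum_iu_i\otimes u_i$, and \eqref{eq3.2} gives
\begin{equation}\label{eq4.1}
x\cdot\lambda_1=\lambda_{\bar x}\qquad(x\in K).
\end{equation}

Let $W=e_1Q$ be the simple $E$-module. For $X\in\C$ we have $e_1(X\otimes Q)=X\otimes W$. On this space $u\in U$ acts by $u\otimes 1+z\otimes u$, and $z$ acts by $z\otimes z$. By Morita equivalence, restriction to $W$ identifies
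\[
\omega(X)=\Hom_E(W,X\otimes W),
\]
and the tensor structure is still given by \eqref{eq2.1}.

Let $\kappa\in E$ be a scalar multiple of $u_1\cdots u_mz$ with $\kappa^2=1$. Since $m+1$ is even, $\kappa$ anticommutes with $U$ and with $z$. Call $\mathbf{x}\in X$ homogeneous of parity $|\mathbf{x}|\in\Z/2$ if $z\mathbf{x}=(-1)^{|\mathbf{x}|}\mathbf{x}$. For such a vector define
\[
j_{\mathbf{x}}:W\to X\otimes W,\qquad w\mapsto\mathbf{x}\otimes\kappa^{|\mathbf{x}|}w,
\]
and extend the definition linearly in $\mathbf{x}$. Then
\begin{equation}\label{eq4.2}
j_{\mathbf{x}}\circ u=(z\otimes u)\circ j_{\mathbf{x}},\qquad j_{\mathbf{x}}\circ z=(z\otimes z)\circ j_{\mathbf{x}}.
\end{equation}
Finally, let $N_X$ be the nilpotent operator $\sum_iu_iz\otimes u_i$ on $X\otimes W$.

\begin{lemma}\label{l4.1}
The formula $\iota_X(\mathbf{x})=\exp(N_X)\circ j_{\mathbf{x}}$ defines a linear isomorphism $\iota_X:X\to\omega(X)$ that is natural in $X\in\C$.
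\end{lemma}

\begin{proof}
The elements of $U$ anticommute on $X$, while $uv+vu=\beta_1(u,v)$ on $W$. Hence, for $v\in U$,
\[
[N_X,z\otimes v]=\sum_iu_i\otimes(u_iv+vu_i)=v\otimes 1,\qquad[N_X,v\otimes 1]=0.
\]
It follows that
\[
\exp(N_X)(z\otimes v)\exp(-N_X)=v\otimes 1+z\otimes v.
\]
Also $N_X$ commutes with $z\otimes z$. Together with \eqref{eq4.2}, this shows that $\iota_X(\mathbf{x})$ is $E$-linear. The map $\iota_X$ is injective and natural in $X$. It is bijective because $X\otimes W$ is a direct sum of $\dim X$ copies of $W$.
\end{proof}

\begin{proposition}\label{p4.2}
As Hopf algebras, $L(\DD)\cong L_{\lambda_1}$.
\end{proposition}

\begin{proof}
Let $X,Y\in\C$. For $u\in U$ consider the following operators on $X\otimes Y\otimes W$:
\[
u^{(1)}=u\otimes 1\otimes 1,\qquad u^{(2)}=z\otimes u\otimes 1,\qquad u^{(3)}=z\otimes z\otimes u.
\]
Any two such operators anticommute, except that $u^{(3)}v^{(3)}+v^{(3)}u^{(3)}=\beta_1(u,v)$. For $k<l$ put $N_{kl}=\sum_iu_i^{(k)}u_i^{(l)}$. Then
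\[
N_{12}=\widehat{\lambda}_1\otimes 1,\qquad N_{23}=1\otimes N_Y,\qquad N_{13}+N_{23}=N_{X\otimes Y}.
\]
The operator $N_{12}$ commutes with all $u^{(k)}$. Moreover $[N_{23},v^{(1)}]=0$ and $[N_{23},v^{(3)}]=v^{(2)}$, so that $[N_{23},N_{13}]=N_{12}$. The Campbell--Hausdorff formula gives
\begin{equation}\label{eq4.3}
\exp(N_{23})\exp(N_{13})=\exp(N_{X\otimes Y})\exp(N_{12}/2).
\end{equation}

Let $\mathbf{x}\in X$ and $\mathbf{y}\in Y$. By \eqref{eq4.2} we have $(\id_X\otimes j_{\mathbf{y}})N_X=N_{13}(\id_X\otimes j_{\mathbf{y}})$. Since $\kappa^2=1$, we also have $(\id_X\otimes j_{\mathbf{y}})j_{\mathbf{x}}=j_{\mathbf{x}\otimes\mathbf{y}}$. Therefore
\begin{align*}
(\id_X\otimes\iota_Y(\mathbf{y}))\circ\iota_X(\mathbf{x})
&=\exp(N_{23})\exp(N_{13})\,j_{\mathbf{x}\otimes\mathbf{y}}\\
&=\exp(N_{X\otimes Y})\,(J_{\lambda_1}\otimes 1)\,j_{\mathbf{x}\otimes\mathbf{y}}\\
&=\iota_{X\otimes Y}\bigl(J_{\lambda_1}(\mathbf{x}\otimes\mathbf{y})\bigr).
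\end{align*}
The second equality is \eqref{eq4.3}. The third holds because $J_{\lambda_1}$ preserves parity in $X\otimes Y$.

Thus $\iota$ identifies $\omega$ with the forgetful functor of $\Rep L$, equipped with the tensor structure $J_{\lambda_1}$. The Hopf algebra of endomorphisms of this fiber functor is $L$ with the coproduct $J_{\lambda_1}^{-1}\Delta(\cdot)J_{\lambda_1}$.
\end{proof}

\section{Twist equivalence}

Two finite dimensional Hopf algebras are twist equivalent exactly when their module categories are equivalent. In this section we show that the Hopf algebras $H(U,\beta)$ of a fixed dimension can fall into infinitely many twist equivalence classes. We assume that $p\geq 5$.

Given a datum, regard $\beta_a$ as a map $U\to U^*$ and $\lambda_a=\beta_a^{-1}$ as a map $U^*\to U$. For distinct $a,b\in\F_p^\times$, formula \eqref{eq3.1} gives
\begin{equation}\label{eq5.1}
\lambda_a-\lambda_b=\beta_a^{-1}(\beta_b-\beta_a)\beta_b^{-1}
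=\beta_a^{-1}\,(\sigma^a)^*\beta_{b-a}\,\sigma^a\,\beta_b^{-1}.
\end{equation}
So $\lambda_a-\lambda_b$ is invertible.

\begin{definition}
For distinct $a,b,c\in\F_p^\times$ put
\[
R_{abc}=(\lambda_a-\lambda_b)(\lambda_a-\lambda_c)^{-1}\in GL(U).
\]
The \emph{spectrum} of the datum is the finite set of all eigenvalues of all the operators $R_{abc}$.
\end{definition}

\begin{proposition}\label{p5.2}
Let $(U,\sigma,\beta)$ and $(U',\sigma',\beta')$ be odd data. If $\Rep H(U,\beta)$ and $\Rep H(U',\beta')$ are equivalent, then the two data have the same spectrum.
\end{proposition}

\begin{proof}
By Lemma \ref{l2.2} and Proposition \ref{p4.2}, we have $L_{\lambda_1}\cong L_{\lambda'_1}$. Take $\alpha$ and $f$ as in Lemma \ref{l2.3}. The automorphism $\alpha$ induces a permutation $a\mapsto a'$ of $\F_p^\times=K/\langle z\rangle$. By \eqref{eq4.1},
\[
f(\lambda_a-\lambda_b)f^*=\lambda'_{a'}-\lambda'_{b'}\qquad(a,b\in\F_p^\times).
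\]
Hence $fR_{abc}f^{-1}=R'_{a'b'c'}$.
\end{proof}

It remains to produce odd data with varying spectrum. We use two building blocks. The first has odd dimension, and the second carries a parameter.

\begin{lemma}\label{l5.3}
There is a datum of dimension $p$.
\end{lemma}

\begin{proof}
The function $i\mapsto(1-\zeta^i)/(1+\zeta^i)$ on $\F_p^\times$ is odd and nonzero. So there is a character $\chi$ of $\F_p^\times$ with $\chi(-1)=-1$ and
\[
\gamma:=\sum_{i\in\F_p^\times}\chi(i)\,\frac{1-\zeta^i}{1+\zeta^i}\neq 0.
\]
Let $\xi$ be a character of $K$ such that $\xi(g)^2=\chi(\bar g)$. Then $\xi(x)^2=\chi(\bar x)$ for all $x\in K$, and $\xi(z)=\chi(\bar g)^{(p-1)/2}=\chi(-1)=-1$.

Let $U$ have a basis $w_i$, $i\in\F_p$, and put
\[
\sigma w_i=\zeta^iw_i,\qquad x\cdot w_i=\xi(x)\,w_{i/\bar x}.
\]
Conditions (1) and (2) of Definition \ref{d3.1} hold. Define a symmetric form by
\[
\beta(w_i,w_i)=\beta(w_0,w_i)=\beta(w_i,w_0)=\chi(i)\qquad(i\neq 0),
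\]
with all other entries zero. It is $K$-invariant because $\xi(x)^2\chi(i/\bar x)=\chi(i)$.

We have $\beta_1(w_i,w_j)=(1-\zeta^{i+j})\beta(w_i,w_j)$. The block indexed by $\F_p^\times$ is diagonal and invertible. Taking its Schur complement, we obtain
\[
\det\beta_1=-\prod_{i\neq 0}\chi(i)(1-\zeta^{2i})\cdot\sum_{i\neq 0}\frac{\chi(i)^2(1-\zeta^i)^2}{\chi(i)(1-\zeta^{2i})}
=-\gamma\prod_{i\neq 0}\chi(i)(1-\zeta^{2i})\neq 0.
\]
By \eqref{eq3.2}, every $\beta_a$ with $a\neq 0$ is then nondegenerate.
\end{proof}

For $a\in\F_p^\times$ put
\[
\tau_a=1-(\zeta^{-a}+1+\zeta^a)^{-2}.
\]
This is defined because $p\neq 3$. Let $\Omega$ be the set of $t\in\kk$ such that $t^2\neq\tau_a$ for all $a$. Its complement in $\kk$ is finite.

\begin{lemma}\label{l5.4}
There are a nonconstant rational function $\rho$ and, for each $t\in\Omega$, a datum of dimension $2(p-1)$ such that $\rho(t)$ is a product of two, possibly equal, elements of its spectrum. The $K$-module and the operator $\sigma$ of this datum do not depend on $t$.
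\end{lemma}

\begin{proof}
Let $V$ be a plane with basis $v_1,v_2$. Let $z$ act on $V$ by $-1$, and put $\sigma v_1=\zeta v_1$ and $\sigma v_2=\zeta^2v_2$. Induce $V$ from $\langle\sigma\rangle\times\langle z\rangle$ to the group $\langle\sigma\rangle\rtimes K$ in which $x\sigma x^{-1}=\sigma^{\bar x}$. This gives
\[
U=\bigoplus_{j=0}^{p-2}g^jV,
\]
and each summand is $\sigma$-stable. Let $\beta$ be the form for which these summands are orthogonal and each basis $g^jv_1,g^jv_2$ has Gram matrix $\left(\begin{smallmatrix}1&t\\t&1\end{smallmatrix}\right)$. It is $K$-invariant because $g^{p-1}$ acts by $-1$.

The summands are orthogonal for every $\beta_a$. For $a\neq 0$, the determinant of $\beta_a$ on $V$ is
\[
D_a(t)=(1-\zeta^{2a})(1-\zeta^{4a})-t^2(1-\zeta^{3a})^2=(1-\zeta^{3a})^2(\tau_a-t^2).
\]
Here we used the identity $(1-y^2)(1-y^4)=(1-y^3)^2-y^2(1-y)^2$. So $D_a(t)\neq 0$ for $t\in\Omega$. By \eqref{eq3.2}, the form $\beta_a$ on $g^jV$ is isometric to the form $\beta_{a/\bar g^j}$ on $V$. Thus $(U,\sigma,\beta)$ is a datum.

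The operator $R_{123}$ preserves $V$. By \eqref{eq5.1}, its determinant on $V$ is
\[
\rho(t):=\frac{D_1(t)}{D_1(t)D_2(t)}\cdot\frac{D_1(t)D_3(t)}{D_2(t)}=\frac{D_1(t)D_3(t)}{D_2(t)^2}.
\]
This is a product of two eigenvalues of $R_{123}$.

To see that $\rho$ is nonconstant, it suffices to check that $\tau_1\neq\tau_2$, since the nonzero function $\rho$ then vanishes at the square roots of $\tau_1$. If $\tau_1=\tau_2$, then
\[
\zeta^{-1}+1+\zeta=\pm(\zeta^{-2}+1+\zeta^2).
\]
The plus sign gives $\zeta^2=\zeta^{\pm 1}$, which is false for $p\geq 5$. For the minus sign, apply the ring homomorphism $\Z[\zeta]\to\F_p$ with $\zeta\mapsto 1$. It gives $6=0$ in $\F_p$, which is false as well.
\end{proof}

We can now answer the finiteness question.

\begin{theorem}\label{t5.5}
Let $p\geq 5$ be a prime, let $n\geq 1$, and put $m=p+2n(p-1)$. There are Hopf algebras $H_{\mathbf{t}}$, indexed by $\mathbf{t}\in\Omega^n$, with the following properties.
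\begin{enumerate}
\item Each category $\Rep H_{\mathbf{t}}$ is of type $\bigl(\Z/2(p-1),\ (p-2)2^{(m+1)/2},\ 2^m\bigr)$.
\item For each $\mathbf{t}$ there are only finitely many $\mathbf{t}'$ such that $\Rep H_{\mathbf{t}'}$ is equivalent to $\Rep H_{\mathbf{t}}$.
\end{enumerate}
In particular, there are infinitely many pairwise inequivalent categories of this type, and all of those constructed here admit a fiber functor.
\end{theorem}

\begin{proof}
For $\mathbf{t}=(t_1,\dots,t_n)$, take the orthogonal sum of the datum of Lemma \ref{l5.3} and the $n$ data of Lemma \ref{l5.4} with parameters $t_1,\dots,t_n$. This is an odd datum of dimension $m$. Let $H_{\mathbf{t}}$ be its Hopf algebra and $\Sigma_{\mathbf{t}}$ its spectrum. Part (1) is Proposition \ref{p3.3}.

Suppose that $\Rep H_{\mathbf{t}'}$ is equivalent to $\Rep H_{\mathbf{t}}$. Then $\Sigma_{\mathbf{t}'}=\Sigma_{\mathbf{t}}$ by Proposition \ref{p5.2}. The spectrum of an orthogonal sum contains the spectrum of each summand. So each $\rho(t'_i)$ lies in the finite set of products of two elements of $\Sigma_{\mathbf{t}}$. As $\rho$ is nonconstant, this leaves finitely many possibilities for each $t'_i$.
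\end{proof}

\begin{remark}
(1) For $p=5$ and $n=1$ the type is $(\Z/8,\,384,\,2^{13})$. We have not tried to make it as small as possible.

(2) The members of one family have the same Grothendieck ring, equivalent underlying abelian categories, and the same tensor subcategory $\C$. They are told apart by the action of $\C$ on the semisimple block.

(3) The proof of Lemma \ref{l5.3} also works for $p=3$. So Proposition \ref{p3.3} gives a nonsemisimple category with $G=\Z/2(p-1)$ and $r>0$ for every odd prime $p$.
\end{remark}

\section{The case $r=0$}

In the examples above the Hopf algebra $L(\DD)$ varies continuously. In this section we show that this cannot happen when $r=0$, and that $L(\DD)$ then determines $\DD$ up to finitely many choices.

We use Angiono's theorem \cite{An}: a finite dimensional pointed Hopf algebra over $\kk$ whose group of group-like elements is abelian is generated by its group-like and skew-primitive elements. We write $G(L)$ for the group of group-like elements of a Hopf algebra $L$, and $\mathfrak{B}(V)$ for the Nichols algebra of a Yetter--Drinfeld module $V$.

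\begin{lemma}\label{l6.1}
Let $L$ be a finite dimensional Hopf algebra such that $L$ and $L^*$ are both pointed. Then $\Gamma=G(L)$ is abelian, $G(L^*)$ is its character group, and $L\cong\mathfrak{B}(V)\#\kk\Gamma$ for some Yetter--Drinfeld module $V$ over $\Gamma$. In particular, there are finitely many such Hopf algebras of each dimension, up to isomorphism.
\end{lemma}

\begin{proof}
Since $L^*$ is pointed, the quotient of $L$ by its radical is the Hopf algebra $\kk^{G(L^*)}$. The semisimple subalgebra $\kk\Gamma$ embeds in this quotient, so $|\Gamma|\leq|G(L^*)|$. By symmetry the two orders are equal. Hence $\kk\Gamma\cong\kk^{G(L^*)}$, which proves the assertions on the groups. It also shows that $L$ has a Hopf projection onto $\kk\Gamma$. Therefore $L$ is a Radford biproduct $R\#\kk\Gamma$, and $L^*\cong R^*\#\kk^{\Gamma}$.

The braided Hopf algebra $R$ has coradical $\kk$. Let $V$ be its space of primitive elements. The skew-primitive elements of $L$ lie in $(\kk\oplus V)\#\kk\Gamma$. So Angiono's theorem shows that $V$ generates $R$. In the same way, $R^*$ is generated by its primitive elements. These form the space $(\mathfrak{m}/\mathfrak{m}^2)^*$, where $\mathfrak{m}$ is the augmentation ideal of $R$.

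Since $V$ generates $R$, the map $V\to\mathfrak{m}/\mathfrak{m}^2$ is surjective. The same argument for $R^*$ gives $\dim\mathfrak{m}/\mathfrak{m}^2\geq\dim V$. Hence $R=\kk\oplus V\oplus\mathfrak{m}^2$. Let $\pi:R\to V$ be the corresponding projection, and let $\Delta^{(j)}:R\to R^{\otimes j}$ be the iterated coproduct, with $\Delta^{(0)}=\e$. Because $R^*$ is generated by the functionals that factor through $\pi$, the maps
\[
\pi^{\otimes j}\circ\Delta^{(j)}:R\to V^{\otimes j}\qquad(j\geq 0)
\]
have zero common kernel.

Now compose these maps with the surjection of braided Hopf algebras $T(V)\to R$. The $j$-th composite is the quantum symmetrizer on $V^{\otimes j}$ and is zero in all other degrees. So the kernel of $T(V)\to R$ is the sum of the kernels of the quantum symmetrizers. This says that $R\cong\mathfrak{B}(V)$.

Finally, $|\Gamma|$ and $\dim V$ are at most $\dim L$. The module $V$ is a direct sum of one-dimensional Yetter--Drinfeld modules, and there are only $|\Gamma|^2$ of these. The last assertion follows.
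\end{proof}

\begin{proposition}\label{p6.2}
Let $\DD$ be of type $(G,0,d)$. Then $L(\DD)$ and $L(\DD)^*$ are pointed, and $G$ is abelian.
\end{proposition}

\begin{proof}
Put $L=L(\DD)$. All simple objects of $\C\simeq\Rep L$ are invertible. So $L^*$ is pointed and $G\cong G(L^*)$.

Since $r=0$, the object $Q\otimes Q$ lies in $\C$. Thus $\DD=\C\oplus\M$ is $\Z/2$-graded. As a left module category, $\M$ is given by the forgetful functor of $\Rep L$. Its category of module endofunctors is therefore the category of $L$-comodules, up to reversal of the tensor product \cite[Section 7.12]{EGNO}. By (E1), all simple $L$-comodules are invertible, so $L$ is pointed. By Lemma \ref{l6.1}, $G$ is abelian.
\end{proof}

\begin{lemma}\label{l6.3}
Let $B$ be an affine algebraic group over $\kk$, let $P\subset B$ be a closed subgroup, and let $b\in B$ satisfy $b^2=1$. Then the elements $y\in bP$ with $y^2=1$ lie in finitely many orbits of $P$ acting on $B$ by conjugation.
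\end{lemma}

\begin{proof}
The closed subgroup $T=P\cap bPb$ is normalized by $b$. So $N=T\cup bT$ is a closed subgroup of $B$, and its identity component $N^\circ$ lies in $T$. If $h\in P$ and $(bh)^2=1$, then $h=bh^{-1}b\in T$. Hence all the elements in question lie in the closed set
\[
I=\{y\in N\mid y^2=1\}.
\]
After translation to the identity, the tangent space of $I$ at $y$ lies in the kernel of $1+\operatorname{Ad}y$ on the Lie algebra of $N$. This kernel equals the image of $1-\operatorname{Ad}y$, which is the tangent space of the $N^\circ$-conjugacy class of $y$. So each $N^\circ$-conjugacy class in $I$ is open in $I$, and there are finitely many of them.
\end{proof}

\begin{theorem}\label{t6.4}
For every finite group $G$ and every $d$, there are only finitely many equivalence classes of categories of type $(G,0,d)$.
\end{theorem}

\begin{proof}
The Hopf algebra $L(\DD)$ of such a category has dimension $|G|d$. By Proposition \ref{p6.2} and Lemma \ref{l6.1}, it lies in one of finitely many isomorphism classes. So we may fix one category $\DD=\C\oplus\M$ and consider only those $\DD'$ with $L(\DD')\cong L(\DD)$.

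Such an isomorphism lets us write $\DD'=\C\oplus\M'$, where $\M'$ is equivalent to $\M$ as a left $\C$-module category. By (E1), the two right actions are then equivalences from $\C$ onto the same category of endofunctors. So they differ by a tensor autoequivalence of $\C$. In other words,
\[
[\M']\in[\M]\,P,
\]
where $P$ is the image of $\Aut^{\otimes}(\C)$ in $\BrPic(\C)$. This subgroup is closed by Subsection \ref{s2.3}, and $[\M]^2=[\M']^2=1$.

By Lemma \ref{l6.3}, the class $[\M']$ is conjugate under $P$ to a member of a fixed finite set. Changing the identification of the trivial component of $\DD'$ with $\C$ by an autoequivalence conjugates $[\M']$ by the corresponding element of $P$. We may therefore assume that $[\M']$ itself belongs to this finite set. By (E2), there are finitely many extensions for each value of $[\M']$.
\end{proof}

\begin{corollary}
A finite group $G$ occurs in the type $(G,0,d)$ of a nonsemisimple category if and only if $G$ is abelian and nontrivial.
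\end{corollary}

\begin{proof}
Such a group is abelian by Proposition \ref{p6.2}. If it were trivial, the category would be semisimple, because $\Ext^1(\unit,\unit)=0$ in characteristic $0$ \cite[Theorem 2.17]{EO}.

Conversely, write $G=\Z/n\times A$ with $n\geq 2$. In \cite{ES} a nonsemisimple category $\C\oplus\M$ with group $\Z/n$ and $r=0$ is constructed. Let $\mathcal{T}_0\oplus\mathcal{T}_1$ be a Tambara--Yamagami category of the abelian group $A$ \cite{TY}, with its $\Z/2$-grading. Then the tensor subcategory $(\C\boxtimes\mathcal{T}_0)\oplus(\M\boxtimes\mathcal{T}_1)$ of their Deligne product is nonsemisimple and of type $(G,0,d)$ for some $d$.
\end{proof}

\begin{remark}
The ratio $\FPdim\DD/\FPdim\C$ equals $2$ when $r=0$, and it equals $p$ for the categories of Proposition \ref{p3.3}. So finiteness holds when this ratio is $2$ (which forces $r=0$), and it fails for suitable types whenever the ratio is a prime $p\geq 5$. The spectrum cannot be used for $p=3$, since it requires three distinct elements of $\F_p^\times$.
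\end{remark}

\begin{problem}
(1) Is the number of categories of a given type finite when $\FPdim\DD=3\FPdim\C$?

(2) Is there a nonsemisimple category of type $(G,r,d)$ whose Frobenius--Perron dimension is irrational?
\end{problem}

\end{document}
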